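\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amssymb,amsmath,amsthm,enumitem,hyperref}

\title{Pathwise uniqueness and Dirichlet forms for the Jacobi process on the simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
Grothaus and Sauerbrey identified, for all real drift parameters, the Hunt process of the Jacobi Dirichlet form on an interval with the pathwise unique solution of the Jacobi SDE. We prove this theorem on the simplex of any dimension, again for all real parameters and from every starting point. The main new ingredient is pathwise uniqueness for the multi-allele Wright--Fisher equation when the boundary is attained. It follows from a criterion for multidimensional equations with square-root degeneracy which requires no lower bound on the inward drift. The criterion also gives pathwise uniqueness for Swart's equation in the ball for every value of the drift, and for super-Markov chains with locally Lipschitz coefficients. On the analytic side, we determine the closure of the test functions, a core and the exact spectral gap of the form.

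\tableofcontents

\section{Introduction}

Let $n\ge1$, $N=\{0,\dots,n\}$ and $S=\{x\in[0,1]^{N}\mid\sum_ix_i=1\}$. The multivariate Jacobi process is an $S$-valued solution of
\begin{equation}\label{GJ}
dY^i_t=(a_i-bY^i_t)\,dt+\sigma\sqrt{Y^i_t}\,dW^i_t-\sigma Y^i_t\sum_{j\in N}\sqrt{Y^j_t}\,dW^j_t,\qquad i\in N,
\end{equation}
where $a_i\in\RR$, $b=\sum_ia_i$, $\sigma>0$ and $W$ is a Brownian motion. In population genetics it is the Wright--Fisher diffusion with $n+1$ alleles. The form \eqref{GJ} is the one used in econometrics \cite{GJ}. Pathwise uniqueness depends on how the noise is written, so we treat the more general equation
\begin{equation}\label{SDE}
dY^i_t=\mu_i(Y_t)\,dt+\sqrt{Y^i_t}\,s_i(Y_t)\cdot dW_t,\qquad i\in N,
\end{equation}
driven by an $\ell$-dimensional Brownian motion. We call \eqref{SDE} a \emph{Jacobi SDE} if $\mu_i(x)=a_i-bx_i$, the maps $s_i\colon S\to\RR^\ell$ are Lipschitz functions of $\sqrt x=(\sqrt{x_0},\dots,\sqrt{x_n})$, and
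\begin{equation}\label{cov}
\sqrt{x_ix_j}\,s_i(x)\cdot s_j(x)=\sigma^2x_i(\delta_{ij}-x_j).
\end{equation}
The choice $s_i(x)=\sigma(e_i-\sqrt{x_i}\sqrt x)$ gives \eqref{GJ}. Another example is the edge noise $\sigma\sum_j\sqrt{Y^iY^j}\,dW^{ij}$ with $W^{ji}=-W^{ij}$, see \cite{GuM}. The behavior at the facet $F_i=\{x\in S\mid x_i=0\}$ is governed by
\[
\alpha_i=\frac{2a_i}{\sigma^2}-1.
\]
The facet can be reached from the interior $S^\circ$ only if $\alpha_i<0$. The drift on it points inwards if $\alpha_i>-1$, is tangential if $\alpha_i=-1$, and points outwards otherwise.

For $n=1$, Grothaus and Sauerbrey \cite{GS} analyzed the associated Dirichlet form for all real parameters. They showed that its Hunt process gives the maximal local solution of the SDE, and that the restriction to the open interval gives the minimal one. Their proofs use hypergeometric functions and the Yamada--Watanabe condition \cite{YW}, both of which are one-dimensional tools. For $n\ge2$, uniqueness in law is classical \cite{Eth}, negative parameters were considered in \cite{Pal}, and the generator is studied in \cite{Shi,EM,EP}. With a triangular square root of the covariance and a compatible drift, one can solve for one coordinate at a time \cite{Sat}. Neither \eqref{GJ} nor the edge noise has this structure. For the edge noise, Guasoni and Mayerhofer \cite{GuM} recently obtained pathwise uniqueness in two situations: when the boundary is not attained, which here means that all $\alpha_i\ge0$ and $Y_0\in S^\circ$, and when the drift is zero. They leave other inward drifts open.

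The same obstacle is known in other state spaces. For $dY=-cY\,dt+\sqrt{2(1-|Y|^2)}\,dW$ in the unit ball, Swart \cite{Swa} proved pathwise uniqueness for $c\ge1$ and DeBlassie \cite{DeB} for $c>2(\sqrt2-1)$, see also \cite{LP}. DeBlassie posed the corresponding problem for the super-Markov chains of \cite{ABBP}. Xiong and Xu \cite{XX} treat cyclically catalytic equations, in general dimension under a lower bound on the drift. We remove such thresholds, and use this to extend the theorem of \cite{GS} to every $n$ and all real $a_0,\dots,a_n$.

To define the form, let $D_{ij}=\partial_i-\partial_j$ and $m(x)=\prod_ix_i^{\alpha_i}$, and write $dm=m\,dx$ with the Lebesgue measure $dx$ on $S$. The generator of a Jacobi SDE is
\begin{equation}\label{gen}
Gf=\frac{\sigma^2}{2}\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_i\partial_jf+\sum_i(a_i-bx_i)\partial_if
=\frac{\sigma^2}{2m}\sum_{i<j}D_{ij}\big(x_ix_jm\,D_{ij}f\big),
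\end{equation}
where the last expression is meant on $S^\circ$. With $\Gamma(f,g)=\frac{\sigma^2}{2}\sum_{i<j}x_ix_jD_{ij}f\,D_{ij}g$ and $\Gamma(f)=\Gamma(f,f)$ we set
\[
D(\EE)=\big\{f\in L^2(dm)\cap H^1_{\mathrm{loc}}(S^\circ)\,\big|\,\Gamma(f)\in L^1(dm)\big\},\qquad
\EE(f,g)=\int\Gamma(f,g)\,dm.
\]
This form is closed by local ellipticity in $S^\circ$ and Markovian by the chain rule. Its domain carries the inner product $\EE_1=\EE+(\cdot,\cdot)_{L^2(dm)}$, and $\FF$ denotes the closure of $C_c^\infty(S^\circ)$. We use the index sets
\[
J_0=\{i\mid\alpha_i<-1\}\ \subset\ J_1=\{i\mid\alpha_i\le-1\}\ \subset\ J_2=\{i\mid\alpha_i<0\}.
\]
For $J\subset N$ we put $X_J=S\setminus\bigcup_{i\in J}F_i$ and $\tau_J=\inf\{t\ge0\mid Y_t\notin X_J\}$.

Section \ref{Sec_local} contains the uniqueness criterion, Theorem \ref{PU}. It implies that every Jacobi SDE has exactly one maximal local solution from each point of $S$, that this solution is strong, and that its life time is $\tau_{J_0}$. General mutation and selection terms are covered as well. In Section \ref{Sec_space} we show that $(\EE,D(\EE))$ is regular on $X_{J_1}$, and that $\FF$ consists of the functions with zero trace on the facets with $-1<\alpha_i<0$. Section \ref{Sec_semigroup} gives the exact spectral gap, which for $n=1$ answers a question from \cite{GS}. Our main result is Theorem \ref{main} in Section \ref{Sec_process}: the strong solution killed at $\tau_{J_1}$ is a Hunt process for $(\EE,D(\EE))$, and killed at $\tau_N$ it is one for $(\EE,\FF)$. The appendix applies Theorem \ref{PU} to the ball, the orthant and matrix-valued equations.

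\section{Local solutions on the simplex}\label{Sec_local}

All filtrations satisfy the usual conditions, and $W$ is a Brownian motion with respect to the given filtration $\mathfrak F$.

\subsection{Two estimates for square-root processes}

In this subsection $t,K>0$ are constants and $\tau\le t$ is a stopping time. We consider bounded, nonnegative, continuous, adapted processes $Z,Z'$ such that on $[0,\tau]$
\[
dZ_v=g_v\,dv+\sqrt{Z_v}\,s_v\cdot dW_v,\qquad dZ'_v=g'_v\,dv+\sqrt{Z'_v}\,s'_v\cdot dW_v.
\]
The coefficients are progressively measurable and satisfy $|g|,|g'|,|s|^2,|s'|^2\le K$.

As in \cite{YW}, we estimate $|Z-Z'|$ by smoothing the absolute value. Since $s\ne s'$, the difference may have a local time at zero, so the width of the smoothing cannot tend to zero. We take it proportional to $Z+Z'$ instead.

\begin{lemma}\label{key}
If $Z_0=Z'_0\le z_0$ for a constant $z_0$, then
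\[
E|Z_\tau-Z'_\tau|\le E\int_0^\tau|g-g'|\,dv+7\Big((z_0+Kt)\,E\int_0^\tau|s-s'|^2\,dv\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
For $\delta,\eta>0$ put
\[
A=Z-Z',\qquad z=Z+Z',\qquad B=\delta z+\eta,\qquad V=\sqrt{A^2+B^2}.
\]
The diffusion coefficients of $A$ and $B$ are
\[
\theta_A=(\sqrt Z-\sqrt{Z'})s+\sqrt{Z'}(s-s'),\qquad\theta_B=\delta(\sqrt Z\,s+\sqrt{Z'}\,s').
\]
Since $B\ge\eta$, It\^o's formula applies to $V$. The martingale part has a bounded integrand, and the drift equals
\begin{equation}\label{driftV}
\frac{A(g-g')+\delta B(g+g')}{V}+\frac{|B\theta_A-A\theta_B|^2}{2V^3}.
\end{equation}
The first term is at most $|g-g'|+2K\delta$. The second vanishes where $z=0$. Where $z>0$, we have $(\sqrt Z-\sqrt{Z'})^2\le A^2/z$ and $|\theta_B|^2\le2K\delta^2z\le2KB^2/z$, so that
\[
|B\theta_A-A\theta_B|^2\le\frac{9KA^2B^2}{z}+3B^2z\,|s-s'|^2.
\]
Moreover $A^2B^2/V^3\le\min\{|A|,B\}\le\min\{z,B\}$ and $B^2z/V^3\le z/B\le1/\delta$. Hence the second term of \eqref{driftV} is at most
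\[
\frac{9K}{2}\min\Big\{1,\delta+\frac\eta z\Big\}\one_{\{z>0\}}+\frac{3}{2\delta}|s-s'|^2.
\]
We take expectations, use $|A_\tau|\le V_\tau$ and $V_0\le2\delta z_0+\eta$, and let $\eta\searrow0$. By dominated convergence,
\[
E|A_\tau|\le E\int_0^\tau|g-g'|\,dv+\frac{13\delta}{2}(z_0+Kt)+\frac{3}{2\delta}E\int_0^\tau|s-s'|^2\,dv.
\]
Optimizing over $\delta$ gives the claim, with the constant $\sqrt{39}<7$.
\end{proof}

The second estimate is standard. It is needed only at points where $s$ vanishes.

\begin{lemma}\label{root}
If $g\ge c\ge|s|^2$ for a constant $c>0$, then $E\int_0^\tau Z^{-1/2}\,dv<\infty$, and on $[0,\tau]$
\[
d\sqrt Z=\frac{4g-|s|^2}{8\sqrt Z}\,dv+\frac12\,s\cdot dW.
\]
\end{lemma}

\begin{proof}
For $\eta>0$ we have
\[
d\sqrt{Z+\eta}=\frac{1}{8\sqrt{Z+\eta}}\Big(4g-\frac{Z}{Z+\eta}|s|^2\Big)dv+\frac12\sqrt{\frac{Z}{Z+\eta}}\,s\cdot dW.
\]
The drift is at least $\frac{3c}8(Z+\eta)^{-1/2}$. Taking expectations and letting $\eta\searrow0$ proves the first claim. In particular $Z_v>0$ for almost every $v\le\tau$, and both integrals converge by dominated convergence.
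\end{proof}

\subsection{A multidimensional Yamada--Watanabe condition}

Let $D\subset\RR^q$ be closed and let $\mu\colon D\to\RR^q$ and $\nu\colon D\to\RR^{q\times\ell}$ be continuous. We consider continuous, adapted, $D$-valued solutions of
\begin{equation}\label{general}
dY_t=\mu(Y_t)\,dt+\nu(Y_t)\,dW_t,
\end{equation}
and write $Gf=\mu\cdot\nabla f+\frac12\Tr(\nu\nu^\top\nabla^2f)$ also in this generality.

\begin{defi}\label{adm}
A point $x_*\in D$ is \emph{admissible} if there are an open ball $B$ centered at $x_*$ and finitely many functions $p_i$ with the following properties. Each $p_i$ is of class $C^3$ near $\overline B$ and nonnegative on $U=D\cap\overline B$. With respect to the metric on $U$ given by
\[
\rho(x,y)^2=|x-y|^2+\sum_i\Big(\sqrt{p_i(x)}-\sqrt{p_i(y)}\Big)^2,
\]
we have that
\begin{enumerate}[label=(\roman*)]
\item $\mu$ and $\nu$ are Lipschitz on $U$,
\item $\nu^\top\nabla p_i=\sqrt{p_i}\,s_i$ for Lipschitz maps $s_i\colon U\to\RR^\ell$,
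\item if $p_i(x_*)=0$, then $s_i(x_*)\ne0$ or $Gp_i(x_*)>0$.
\end{enumerate}
\end{defi}

Condition (iii) cannot be omitted, as $dY=\sqrt Y\,dt$ on $[0,\infty)$ shows. When $s_i(x_*)\ne0$, it places no restriction on the drift. The idea of comparing roots of the distance to the boundary, and of using the monotonicity of their singular drift as in Step 2 below, comes from \cite{Swa,DeB}. For a weak inward drift this monotonicity fails. Step 3 replaces it by a bound on the quadratic variation of $p_i(Y)-p_i(Y')$.

\begin{thm}\label{PU}
Let $Y,Y'$ solve \eqref{general} up to a stopping time $\zeta$, with the same Brownian motion and with $Y_0=Y'_0$. Suppose that almost surely $Y_t$ is admissible for all $t<\zeta$. Then almost surely $Y_{t\wedge\zeta}=Y'_{t\wedge\zeta}$ for all $t\ge0$.
\end{thm}

\begin{proof}
\emph{Step 1: Choice of a neighborhood.} Fix an admissible point $x_*$. If $p_i(x_*)>0$, then $\sqrt{p_i}$ is Lipschitz in the Euclidean sense near $x_*$, and we discard $p_i$ after shrinking $B$. So we assume $p_i(x_*)=0$ for all $i$. The functions $g_i=Gp_i$ are bounded and $\rho$-Lipschitz on $U$. Let $I=\{i\mid s_i(x_*)\ne0\}$. Shrinking $B$ again, we find $c>0$ such that on $U$
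\[
|s_i|^2\ge c\quad(i\in I),\qquad g_i\ge c\ge|s_i|^2\quad(i\notin I).
\]
We write $u_i=\sqrt{p_i}$ and define, for $x,y\in U$,
\[
R(x,y)^2=|x-y|^2+\sum_{i\notin I}(u_i(x)-u_i(y))^2,\qquad\theta_i(x,y)=u_i(x)s_i(x)-u_i(y)s_i(y).
\]
Since $(u_i(x)-u_i(y))s_i(x)=\theta_i(x,y)-u_i(y)(s_i(x)-s_i(y))$, we have for $i\in I$
\[
c\,(u_i(x)-u_i(y))^2\le2|\theta_i(x,y)|^2+2L^2p_i(y)\rho(x,y)^2,
\]
where $L$ is a common Lipschitz constant of the $s_i$. We shrink $B$ a last time so that $2L^2\sum_ip_i\le c/2$ on $U$. Summing over $I$ and absorbing the last term yields
\begin{equation}\label{rho}
\rho^2\le2R^2+\frac4c\sum_{i\in I}|\theta_i|^2\qquad\text{on }U\times U.
\end{equation}
From now on $C$ denotes constants which depend only on these local data.

In Steps 2 and 3 we fix $t,\eps>0$ and assume in addition that almost surely
\[
Y_0=Y'_0\in U_t:=\{x\in D\cap B\mid p_i(x)<t\text{ for all }i\}.
\]
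Let $\kappa$ be the minimum of $\zeta$ and the first time at which $Y$ or $Y'$ leaves $B$. We evaluate $R,\rho,\theta_i$ along $(Y,Y')$ and set
\[
\tau=t\wedge\kappa\wedge\inf\{v\le\kappa\mid R_v\ge\eps\},\qquad Q=E\int_0^\tau\rho_v^2\,dv<\infty.
\]
On $[0,\tau]$ we have $R\le\eps$ and
\[
dp_i(Y)=g_i(Y)\,dv+\sqrt{p_i(Y)}\,s_i(Y)\cdot dW,
\]
and the same equation holds for $Y'$.

\emph{Step 2: We show that $ER_\tau^2\le CQ$.} By (i), the drift of $|Y-Y'|^2$ is at most $C\rho^2$. Let $i\notin I$. The function $k_i=(4g_i-|s_i|^2)/8$ is $\rho$-Lipschitz and at least $3c/8$. Denote the values of $u_i,k_i$ along $Y$ by $u,k$ and along $Y'$ by $u',k'$. By Lemma \ref{root}, $u$ and $u'$ are positive at almost all times, and the drift of $(u-u')^2$ is
\[
2(u-u')\Big(\frac ku-\frac{k'}{u'}\Big)+\frac14|s_i(Y)-s_i(Y')|^2.
\]
If $u\ge u'>0$ and $w=(u-u')/u$, then
\[
(u-u')\Big(\frac ku-\frac{k'}{u'}\Big)=(k-k')w-k'\frac{(u-u')^2}{uu'}\le|k-k'|w-k'w^2\le\frac{|k-k'|^2}{4k'}\le C\rho^2.
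\]
The case $u'\ge u$ is symmetric. So the drift of $R^2$ is at most $C\rho^2$. The martingale part has a bounded integrand and $R_0=0$, which proves the claim.

\emph{Step 3: We show that $Q\le C\eps^2t$.} Let $i\in I$ and $A=p_i(Y)-p_i(Y')$. On $[0,\tau]$ we have $|A|\le C|Y-Y'|\le C\eps$, and the diffusion coefficient of $A$ is $\theta_i$. The Cauchy--Schwarz inequality gives
\[
E\int_0^\tau|g_i(Y)-g_i(Y')|\,dv\le C\sqrt{tQ}.
\]
Hence Lemma \ref{key} with $z_0=t$ shows that $E|A_\tau|\le C\sqrt{tQ}$. By It\^o's formula for $A^2$,
\begin{align*}
E\int_0^\tau|\theta_i|^2\,dv&=EA_\tau^2-2E\int_0^\tau A\,\big(g_i(Y)-g_i(Y')\big)\,dv\\
&\le C\eps\,E|A_\tau|+C\eps\sqrt{tQ}\ \le\ C\eps\sqrt{tQ}.
\end{align*}
Inserting this into \eqref{rho} gives $Q\le2\eps^2t+C\eps\sqrt{tQ}$. Since $Q$ is finite, the claim follows.

Steps 2 and 3 give $\eps^2P(R_\tau=\eps)\le C_*\eps^2t$. Here $C_*\ge1$ does not depend on $t$, on $\eps$ or on the solutions. Dividing by $\eps^2$ and letting $\eps\searrow0$, we conclude that
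\begin{equation}\label{sep}
P\big(Y_v\ne Y'_v\text{ for some }v\le t\wedge\kappa\big)\le C_*t\qquad\text{whenever }Y_0=Y'_0\in U_t.
\end{equation}

\emph{Step 4: Restart at the time of separation.} Put $t=1/(2C_*)$ and $U(x_*)=U_t$. This is a relatively open neighborhood of $x_*$ in $D$. Now let $Y,Y'$ be as in the theorem and consider the stopping time
\[
T=\inf\{v\ge0\mid Y_{v\wedge\zeta}\ne Y'_{v\wedge\zeta}\}.
\]
On $\{T<\infty\}$ we have $T<\zeta$, and $Y_T=Y'_T$ is admissible. Countably many of the sets $U(x_*)$ cover all admissible points. So if $P(T<\infty)>0$, there is an $x_*$ for which the event
\[
\Omega_0=\{T<\infty,\ Y_T\in U(x_*)\}\in\mathfrak F_T
\]
has positive probability. Under $P(\,\cdot\mid\Omega_0)$, the process $W_{T+\cdot}-W_T$ is an $(\mathfrak F_{T+v})_v$-Brownian motion. It drives the solutions $Y_{T+\cdot}$ and $Y'_{T+\cdot}$ up to the positive stopping time $\zeta-T$, and they start at a common point of $U(x_*)$. For this pair $\kappa>0$, so the probability in \eqref{sep} equals $1$ by the definition of $T$. This contradicts $C_*t=\frac12$.
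\end{proof}

\subsection{Minimal and maximal solutions}

Following \cite{GS}, a \emph{local solution} of \eqref{SDE} is a pair $(Y,\zeta)$ as follows. The time $\zeta$ is a stopping time, $Y=Y_{\cdot\wedge\zeta}$ is a continuous, adapted, $S$-valued process solving \eqref{SDE} up to $\zeta$, and $Y_\zeta\notin S^\circ$ on $\{\zeta<\infty\}$. Local solutions on a fixed stochastic basis are ordered by extension. A solution with deterministic initial value is \emph{strong} if it is adapted to the augmented filtration of $W$.

We use two classical facts \cite[Chapter 18]{Kal}. An SDE with bounded continuous coefficients has a weak solution. For an SDE with measurable coefficients, weak existence and pathwise uniqueness imply uniqueness in law and the existence of a strong solution on every stochastic basis.

\begin{thm}\label{localsol}
For every Jacobi SDE, every $x\in S$ and every stochastic basis, there is a local solution $(Y^x,\tau_{J_0})$ with initial value $x$. It is strong, and its law does not depend on the basis. Every local solution with initial value $x$ is obtained by stopping $Y^x$ at a time $\zeta$ with $\tau_N\le\zeta\le\tau_{J_0}$. In particular, $(Y^x,\tau_{J_0})$ is the unique maximal and $(Y^x_{\cdot\wedge\tau_N},\tau_N)$ the unique minimal local solution.
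\end{thm}

\begin{proof}
Let $\nu$ be the matrix with rows $\sqrt{x_i}\,s_i(x)$. By \eqref{cov} and continuity, $|s_i|^2=\sigma^2(1-x_i)$ on $S$, so $s_i\ne0$ on $F_i$. Hence every point of $D=S$ is admissible, with $p_i(x)=x_i$. Summing \eqref{cov} over $i$ and $j$ shows $\sum_i\sqrt{x_i}\,s_i=0$. Also $\sum_i\mu_i=0$ on $S$. We consider on $\RR^N$ the equation
\begin{equation}\label{aux}
dY=\one_O(Y)\big(\mu(Y)\,dt+\nu(Y)\,dW\big),\qquad Y_0=x,\qquad O=X_{J_0},
\end{equation}
whose coefficients are zero outside $O$.

To construct a weak solution, let $H=\{y\mid\sum_iy_i=1\}$ and define the continuous map $\pi\colon H\to S$ by $\pi(y)_i=y_i^+/\sum_jy_j^+$. The coefficients $\mu\circ\pi$ and $\nu\circ\pi$ are bounded, continuous and tangent to $H$. So there is an $H$-valued weak solution $Z$ with these coefficients and $Z_0=x$. Let $i\notin J_0$. While $Z^i<0$, its diffusion coefficient is zero and its drift is $a_i\ge0$. A continuous local martingale is constant on every interval on which its quadratic variation is constant. Thus $Z^i$ is nondecreasing on every interval on which it is negative, which forces $Z^i\ge0$. Consequently $Z$, stopped when a coordinate from $J_0$ first vanishes, is $S$-valued and solves \eqref{aux}.

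Every solution of \eqref{aux} stays in $S$, because it is constant on each interval spent outside $S$. Now let $Y$ be either a solution of \eqref{aux} or a local solution of \eqref{SDE}, and let $i\in J_0$. Choose $\eta>0$ such that $\mu_i<0$ on $\{x_i\le\eta\}$. From its first zero until it next reaches $\eta$, the process $Y^i$ is a nonnegative supermartingale starting at $0$. So it remains $0$ forever. For a solution of \eqref{aux}, it follows that $Y$ is constant after $\tau_{J_0}$. For a local solution $(Y,\zeta)$, the $i$-th equation reads $0=a_i\,dt$ between that zero and $\zeta$. As $a_i\neq0$, it follows that $\zeta\le\tau_{J_0}$.

We apply Theorem \ref{PU} to two solutions of \eqref{aux}, up to the smaller of their exit times from $O$. They agree up to this time, so they exit together and agree forever. Hence \eqref{aux} has a strong solution $Y^x$, which is unique in law. By Theorem \ref{PU} again, a local solution $(Y,\zeta)$ starting at $x$ agrees with $Y^x$ up to the smaller of the two life times. By the preceding paragraph this time is $\zeta$. Finally, $\zeta\ge\tau_N$ holds by the definition of a local solution.
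\end{proof}

\begin{cor}\label{generaldrift}
Let $\mu_i$ and $s_i$ be any Lipschitz functions of $\sqrt x$ with $\sum_i\mu_i=0$ and $\sum_i\sqrt{x_i}\,s_i=0$ on $S$. Suppose that $\mu_i\ge0$ and $\mu_i+|s_i|>0$ on $F_i$ for each $i$. Then \eqref{SDE} has a pathwise unique, global, $S$-valued strong solution from every $x\in S$.
\end{cor}

\begin{proof}
Every point is admissible with $p_i(x)=x_i$, since $Gp_i=\mu_i$. The preceding proof applies with $O=S$.
\end{proof}

\begin{rem}
Under \eqref{cov} the condition $\mu_i+|s_i|>0$ is automatic. So the corollary covers Wright--Fisher diffusions with any mutation matrix and any Lipschitz selection coefficients. It also covers the equation
\[
dY^i=\sum_j\beta^i_jY^j\,dt+\sum_j\sqrt{\Pi_{ij}Y^iY^j}\,dW^{ij}
\]
of \cite[Section 3]{GuM} for every inward drift, provided that $\Pi_{ij}+\beta^i_j>0$ for all $i\ne j$. We do not settle the case in which both numbers vanish for some pair. Nor do we make a claim about square roots of the covariance matrix which are not of the form \eqref{SDE} with $s_i$ Lipschitz in $\sqrt x$. In particular, we do not treat the positive semidefinite root.
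\end{rem}

\section{The Dirichlet space}\label{Sec_space}

\subsection{Boundary values}

Fix $i\in N$. We write $x\in S^\circ$ as $x=re_i+(1-r)y$, where $r=x_i$ and $y$ lies in the relative interior of $F_i$. In these coordinates
\[
dm=r^{\alpha_i}(1-r)^{n-1+\sum_{j\ne i}\alpha_j}\,dr\,dm_i(y).
\]
Here $dm_i$ is a constant multiple of $\prod_{j\ne i}y_j^{\alpha_j}\,dy$, and a point mass if $n=1$. A direct calculation and the Cauchy--Schwarz inequality for $\Gamma$ give
\begin{equation}\label{radial}
\Gamma(x_i,f)=\frac{\sigma^2}2x_i(e_i-x)\cdot\nabla f=\frac{\sigma^2}2r(1-r)\partial_rf,\qquad\Gamma(f)\ge\frac{\sigma^2}2r(1-r)(\partial_rf)^2.
\end{equation}
We choose versions of $f\in D(\EE)$ which are locally absolutely continuous in $r$ for almost every $y$. We also fix a smooth $\chi\colon\RR\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and put $\chi_{i,\eps}(x)=\chi(x_i/\eps)$.

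\begin{lemma}\label{trace}
Let $\alpha_i<0$ and $f\in D(\EE)$.
\begin{enumerate}[label=(\roman*)]
\item The limit $\tr_if(y)=\lim_{r\searrow0}f(r,y)$ exists for almost every $y$, and $\tr_i\colon D(\EE)\to L^2(dm_i)$ is bounded.
\item If $\alpha_i\le-1$, then $\tr_if=0$.
\item If $\tr_if=0$, then $\chi_{i,\eps}f\to f$ in $D(\EE)$ as $\eps\searrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\le\frac12$ let $e(r,y)=\int_0^r|\partial_vf(v,y)|^2v^{\alpha_i+1}\,dv$. By \eqref{radial}, $\int e(\frac12,y)\,dm_i\le C\EE(f,f)$. Since $v^{-\alpha_i-1}$ is integrable at $0$, the Cauchy--Schwarz inequality shows that the limit exists and that
\begin{equation}\label{tracebound}
|f(r,y)-\tr_if(y)|^2\le|\alpha_i|^{-1}r^{-\alpha_i}e(r,y).
\end{equation}
Integrating over $r\in(\frac14,\frac12)$ and over $y$ gives (i). Part (ii) holds because $\int_0^{1/2}f(r,y)^2r^{\alpha_i}\,dr$ is finite for almost every $y$.

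For (iii), it suffices by the product rule and dominated convergence to show that $\int f^2\Gamma(\chi_{i,\eps})\,dm\to0$. We have $\Gamma(\chi_{i,\eps})\le C\eps^{-1}\one_{\{\eps\le r\le2\eps\}}$. So by \eqref{tracebound} this integral is at most $C\int e(2\eps,y)\,dm_i$, which tends to $0$.
\end{proof}

For the rest of the article $J$ denotes an index set with $J_1\subset J\subset J_2$, and
\[
\FF_J=\{f\in D(\EE)\mid\tr_if=0\text{ for all }i\in J\}.
\]
This space is closed, contains $C_c^\infty(S^\circ)$ and is stable under normal contractions. So $(\EE,\FF_J)$ is a Dirichlet form. We denote its generator by $L_J$ and its semigroup by $(T^J_t)_{t>0}$. By Lemma \ref{trace} (ii), $\FF_{J_1}=D(\EE)$.

\subsection{Orthogonal decomposition and cores}

Let $\PP_k$ be the space of polynomials of degree at most $k$ on $S$, let $\PP_{-1}=\{0\}$ and $\PP=\bigcup_k\PP_k$. We define
\begin{equation}\label{eigen}
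h_J(x)=\prod_{i\in J}x_i^{|\alpha_i|},\qquad
\lambda^J_k=\frac{\sigma^2}{2}\Big(k+\sum_{i\in J}|\alpha_i|\Big)\Big(k+n+\sum_{i\notin J}\alpha_i\Big).
\end{equation}
Eigenfunctions of $G$ which are polynomials multiplied by such weights are classical, see \cite{Shi}. What has to be checked is that they belong to the realization $L_J$.

All exponents of $h_J^2m$ exceed $-1$, so $h_J\in L^2(dm)$. If $f\in C_c(X_J)$, then $f/h_J$ extends by zero to a continuous function on $S$. The Weierstrass theorem therefore shows that
\begin{equation}\label{dense}
\text{every }f\in C_c(X_J)\text{ is the limit of a sequence in }h_J\PP,\text{ both uniformly and in }L^2(dm).
\end{equation}
Let $E^J_k$ be the orthogonal complement of $h_J\PP_{k-1}$ in $h_J\PP_k$ with respect to $L^2(dm)$. Then $\dim E_k^J=\binom{k+n-1}{k}$ and $L^2(dm)=\bigoplus_kE^J_k$.

\begin{lemma}\label{decomp}
We have $E^J_k\subset D(L_J)$, and $L_Jg=Gg=-\lambda^J_kg$ for $g\in E^J_k$. In particular, $h_J\PP$ is dense in $\FF_J$.
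\end{lemma}

\begin{proof}
The function $\Gamma(h_J)\le Ch_J^2\sum_{i\in J}x_i^{-1}$ is $dm$-integrable, because $|\alpha_i|-1>-1$ for $i\in J$. As $h_J$ vanishes on $F_i$ for $i\in J$, we get $h_J\PP\subset\FF_J$.

For $\gamma\in\RR^N$ with sum $\bar\gamma$, formula \eqref{gen} gives
\[
Gx^\gamma=\frac{\sigma^2}2\sum_i\gamma_i(\gamma_i+\alpha_i)x^{\gamma-e_i}-\frac{\sigma^2}2\bar\gamma\Big(\bar\gamma+n+\sum_i\alpha_i\Big)x^\gamma.
\]
Let $x^\gamma$ be the product of $h_J$ and a monomial of degree $k$. If $x_i$ does not occur in the monomial, then $\gamma_i\in\{0,-\alpha_i\}$ and the $i$-th summand vanishes. So $G$ leaves each $h_J\PP_k$ invariant, and
\begin{equation}\label{triangular}
(G+\lambda^J_k)\,h_J\PP_k\subset h_J\PP_{k-1}.
\end{equation}

Next we claim that
\begin{equation}\label{green}
\EE(f,g)=-(f,Gg)_{L^2(dm)}\qquad\text{for }f\in\FF_J,\ g\in h_J\PP.
\end{equation}
Applying Lemma \ref{trace} (iii) successively for $i\in J$, we may assume that $f$ vanishes outside a compact set $A\subset X_J$. This set has finite measure, since $\alpha_i>-1$ for $i\notin J$. Hence $f\in L^1(dm)$. With $\psi_\eps=\prod_{i\notin J}\chi_{i,\eps}$, the function $\psi_\eps f$ has compact support in $S^\circ$. Integration by parts in \eqref{gen} gives
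\[
\int\psi_\eps\Gamma(f,g)\,dm+\int f\,\Gamma(\psi_\eps,g)\,dm=-\int\psi_\eps f\,Gg\,dm.
\]
The gradient of $g$ is bounded on $A$, so $|\Gamma(x_i,g)|\le Cx_i$ there by \eqref{radial}. Consequently $|\Gamma(\psi_\eps,g)|\le C\sum_{i\notin J}\one_{\{x_i\le2\eps\}}$ on $A$. Letting $\eps\searrow0$ proves \eqref{green}.

By \eqref{green}, $L_J$ extends $(G,h_J\PP)$. In particular $G$ is symmetric on $h_J\PP$, and therefore leaves $E^J_k$ invariant. By \eqref{triangular}, $G+\lambda^J_k$ vanishes on $E^J_k$. The last assertion holds because an orthonormal basis of eigenfunctions spans a form core.
\end{proof}

We can now extend the description of $\FF$ from \cite[Section 3.1]{GS} to the simplex. By $C_c^\infty(X_J)$ we mean the restrictions to $S$ of smooth functions which vanish near $S\setminus X_J$.

\begin{thm}\label{space}
The following statements hold for all $n\ge1$ and $\alpha\in\RR^N$.
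\begin{enumerate}[label=(\roman*)]
\item The form $(\EE,\FF_J)$ is regular on $X_J$, with core $C_c^\infty(X_J)$. In particular, $(\EE,D(\EE))$ is regular on $X_{J_1}$.
\item $\FF=\FF_{J_2}=\{f\in D(\EE)\mid\tr_if=0\text{ whenever }-1<\alpha_i<0\}$.
\item $\FF=D(\EE)$ if and only if no $\alpha_i$ lies in $(-1,0)$. Otherwise $\FF$ has infinite codimension as soon as $n\ge2$.
\end{enumerate}
\end{thm}

\begin{proof}
The measure $dm$ is a Radon measure of full support on $X_J$, and $C_c^\infty(X_J)\subset\FF_J$ is uniformly dense in $C_c(X_J)$. By Lemma \ref{trace} (iii), every element of $h_J\PP$ lies in the $\EE_1$-closure of $C_c^\infty(X_J)$. So (i) follows from Lemma \ref{decomp}.

For (ii), the inclusion $\FF\subset\FF_{J_2}$ is clear. Conversely, let $f\in C_c^\infty(X_{J_2})$ and $i\notin J_2$, so that $\alpha_i\ge0$. The function $\varphi_\eps=1-\chi(\log x_i/\log\eps)$ equals $0$ for $x_i\le\eps^2$ and $1$ for $x_i\ge\eps$. On the support of $f$, the coordinates $y_j\ge x_j$ with $j\in J_2$ are bounded away from zero. Thus $y$ ranges over a set of finite $m_i$-measure, and
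\[
\int f^2\Gamma(\varphi_\eps)\,dm\le\frac{C}{\log^2\eps}\int_{\eps^2}^\eps r^{\alpha_i-1}\,dr\le\frac{C}{|\log\eps|}.
\]
Hence $\varphi_\eps f\to f$ in $D(\EE)$. Repeating this for each $i\notin J_2$ shows that $f\in\FF$, and (ii) follows from (i).

If no $\alpha_i$ lies in $(-1,0)$, then $J_1=J_2$ and $\FF=D(\EE)$. If $-1<\alpha_i<0$, then $\tr_i$ vanishes on $\FF$ and acts on $h_{J_1}\PP$ as the restriction to $F_i$. These restrictions form a nonzero space, which is infinite-dimensional for $n\ge2$.
\end{proof}

\section{The associated semigroup}\label{Sec_semigroup}

By Lemma \ref{decomp}, $T^J_t$ acts on $E^J_k$ as multiplication by $e^{-\lambda^J_kt}$. The sequence $(\lambda^J_k)_k$ is strictly increasing. For $J=\emptyset$ this follows from $\lambda^\emptyset_k=kb+\frac{\sigma^2}2k(k-1)$ and $b>0$. For $J\ne\emptyset$ both factors in \eqref{eigen} are positive, since there are at most $n$ indices outside $J$ and each has $\alpha_i>-1$. We record the consequences for the semigroup $T_t=T^{J_1}_t$ of $(\EE,D(\EE))$.

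\begin{cor}\label{gap}
If $J_1=\emptyset$, the constants are the only invariant functions of $(T_t)_{t>0}$ and the spectral gap is $b$. If $J_1\ne\emptyset$, then $\|T_t\|=e^{-\lambda t}$ and
\[
\int f^2\,dm\le\frac1\lambda\,\EE(f,f)\quad\text{for all }f\in D(\EE),\qquad
\lambda=\frac{\sigma^2}2\Big(\sum_{\alpha_i\le-1}|\alpha_i|\Big)\Big(n+\sum_{\alpha_i>-1}\alpha_i\Big).
\]
Equality holds exactly for the multiples of $h_{J_1}$.
\end{cor}

\begin{rem}
For $n=1$, write $(\alpha_0,\alpha_1)=(\beta,\alpha)$ as in \cite{GS}. Then $\lambda=\frac{\sigma^2}2|\beta|(1+\alpha)$ if $\beta\le-1<\alpha$, and $\lambda=\frac{\sigma^2}2(|\alpha|+|\beta|)$ if $\alpha,\beta\le-1$. The first value is the optimal version of the bound in \cite[Section 3.4]{GS}. The second settles the case asked about there.
\end{rem}

\section{The associated process}\label{Sec_process}

We fix a Jacobi SDE, and let $Y^x$ be the strong solution from Theorem \ref{localsol}. Since $J_0\subset J$, it solves the equation at least up to $\tau_J$. Killing at $\tau_J$ means sending it at this time to the Alexandroff point of $X_J$. For bounded Borel functions $f$ we put
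\[
P^J_tf(x)=E\big[f(Y^x_t)\one_{\{t<\tau_J\}}\big],\qquad x\in X_J.
\]

\begin{prop}\label{feller}
The processes $Y^x$, $x\in X_J$, killed at $\tau_J$, form a Feller process on $X_J$ with transition semigroup $(P^J_t)$. It is associated with $(\EE,\FF_J)$, that is, $P^J_tf$ is a version of $T^J_tf$ for every bounded Borel function $f\in L^2(dm)$.
\end{prop}

\begin{proof}
Let $g\in E^J_k$. This function is smooth on $X_J$, continuous on $S$ and zero on $S\setminus X_J$. By It\^o's formula and Lemma \ref{decomp}, $e^{\lambda^J_kt}g(Y^x_t)$ is a martingale when stopped at the first time a coordinate from $J$ is at most $\eps$. These stopping times increase to $\tau_J$ as $\eps\searrow0$. By bounded convergence, $e^{\lambda^J_kt}g(Y^x_t)\one_{\{t<\tau_J\}}$ is a martingale. Therefore
\begin{equation}\label{markov}
P^J_tg=e^{-\lambda^J_kt}g=T^J_tg,\qquad
E\big[g(Y^x_{v+t})\one_{\{v+t<\tau_J\}}\,\big|\,\mathfrak F_v\big]=P^J_tg(Y^x_v)\one_{\{v<\tau_J\}}.
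\end{equation}
The operators $P^J_t$ are positive contractions in the supremum norm, and $h_J\PP$ is dense in $C_0(X_J)$ by \eqref{dense}. So the first identity shows that $(P^J_t)$ is a strongly continuous semigroup on $C_0(X_J)$. The second identity extends to all $g\in C_0(X_J)$, which is the Markov property. Finally, \eqref{dense} and \eqref{markov} give $P^J_tf=T^J_tf$ almost everywhere for $f\in C_c(X_J)$. A monotone class argument completes the proof.
\end{proof}

The canonical realization of a Feller process is a Hunt process, and we use the term in this sense. For $n=1$, the next theorem corresponds to the results of \cite[Sections 2, 5.2 and 5.3]{GS}, after rescaling the interval.

\begin{thm}\label{main}
Let $n\ge1$, $\sigma>0$ and $a_0,\dots,a_n\in\RR$, and consider any Jacobi SDE with these parameters, for instance \eqref{GJ}.
\begin{enumerate}[label=(\roman*)]
\item From every $x\in S$ there is a pathwise unique maximal and a pathwise unique minimal local solution. Both are strong, and their life times are $\tau_{J_0}$ and $\tau_N$.
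\item The maximal local solutions starting in $X_{J_1}$, killed at $\tau_{J_1}$, form a Hunt process with the Feller property. It is associated with the regular Dirichlet form $(\EE,D(\EE))$.
\item The minimal local solutions starting in $S^\circ$, killed at their life time, form a Hunt process associated with $(\EE,\FF)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is Theorem \ref{localsol}. Part (ii) follows from Theorem \ref{space} (i) and Proposition \ref{feller} with $J=J_1$.

For (iii), let $x\in S^\circ$ and $\alpha_i\ge0$. Then
\[
G(-\log x_i)=-\frac{\sigma^2\alpha_i}{2x_i}+b-\frac{\sigma^2}2\le|b|.
\]
By It\^o's formula, the probability that the $i$-th coordinate of $Y^x$ reaches $\eps<x_i$ before time $t$ is at most $(|\log x_i|+|b|t)/|\log\eps|$. So $F_i$ is never reached, and $\tau_N=\tau_{J_2}$ almost surely. Hence the Hunt process from Proposition \ref{feller} with $J=J_2$ can be restricted to $S^\circ$. This does not change its semigroup on $L^2(dm)$, because $X_{J_2}\setminus S^\circ$ is a null set. By Theorem \ref{space} (ii), its Dirichlet form is $(\EE,\FF)$.
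\end{proof}

\begin{rem}
Two symmetric Hunt processes with the same regular Dirichlet form have the same transition function outside a properly exceptional set \cite[Section 4.2]{FOT}. So every Hunt process associated with $(\EE,D(\EE))$ has the law described in (ii) for quasi every starting point.

If no $\alpha_i$ equals $-1$, the killing time in (ii) is the life time of the maximal solution. If $\alpha_i=-1$, then $e^{bt}Y^i_t$ is a nonnegative martingale up to the life time, so $Y^i$ stays at zero once it gets there. The maximal solution then continues as a Jacobi process on $F_i$, to which the theorem applies in one dimension less.
\end{rem}

\appendix
\section{Further equations with square-root degeneracy}

In each of the following cases we only have to verify Definition \ref{adm}.

\subsection{The ball}

The next statement removes the restriction on $c$ from \cite{Swa,DeB}.

\begin{cor}
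For every $c\ge0$ and in every dimension, pathwise uniqueness holds for solutions of $dY=-cY\,dt+\sqrt{2(1-|Y|^2)}\,dW$ in the closed unit ball.
\end{cor}

\begin{proof}
Take $p(x)=1-|x|^2$. Then $\nu=\sqrt{2p}\,\mathrm{Id}$ is $\rho$-Lipschitz, and $s(x)=-2\sqrt2\,x$ does not vanish on the sphere.
\end{proof}

\subsection{The orthant}

Part (i) below answers DeBlassie's question on the equations of \cite{ABBP} for locally Lipschitz coefficients. Part (ii) concerns the equation of \cite{XX}, with indices taken cyclically.

\begin{cor}
Let $\mu_i$ and $\gamma_i>0$ be locally Lipschitz functions on $[0,\infty)^q$. Among solutions in $[0,\infty)^q$, pathwise uniqueness holds
\begin{enumerate}[label=(\roman*)]
\item for $dY^i=\mu_i(Y)\,dt+\sqrt{\gamma_i(Y)Y^i}\,dW^i$,
\item for $dY^i=\mu_i(Y)\,dt+\sqrt{\gamma_i(Y)Y^iY^{i+1}}\,dW^i$, up to the first time at which $Y^i=Y^{i+1}=0$ and $\mu_i(Y)\le0$ for some $i$.
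\end{enumerate}
\end{cor}

\begin{proof}
Take $p_i(x)=x_i$. Then $Gp_i=\mu_i$, and $s_i=\sqrt{\gamma_i}\,e_i$ in (i) and $s_i=\sqrt{\gamma_ix_{i+1}}\,e_i$ in (ii). Both maps are locally $\rho$-Lipschitz. Condition (iii) of Definition \ref{adm} holds everywhere in the first case, and before the stated time in the second.
\end{proof}

\subsection{Matrix Jacobi and Wishart processes}

Let $B$ be a square matrix of independent Brownian motions and let $a,b\in\RR$. We consider
\begin{align*}
dY&=\sqrt Y\,dB\,\sqrt{\mathrm{Id}-Y}+\sqrt{\mathrm{Id}-Y}\,dB^\top\sqrt Y+(a\,\mathrm{Id}-bY)\,dt,&&0\le Y\le\mathrm{Id},\\
dY&=\sqrt Y\,dB+dB^\top\sqrt Y+a\,\mathrm{Id}\,dt,&&Y\ge0,
\end{align*}
on the symmetric matrices. For both equations it is known that eigenvalues which are initially distinct almost surely never collide, see \cite{Bru,GrM}. Pathwise uniqueness for the second equation is conjectured in \cite{GrM}. We obtain it for initial values with simple spectrum, and leave the other initial values open.

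\begin{cor}
Pathwise uniqueness holds for both equations if $Y_0$ has distinct eigenvalues.
\end{cor}

\begin{proof}
Near a matrix with simple spectrum, the eigenvalues $\lambda_k$ and the eigenprojections $\Pi_k=\nabla\lambda_k$ are smooth. For the first equation we take all $\lambda_k$ and all $1-\lambda_k$ as the functions $p_i$. Then $\sqrt Y=\sum_k\sqrt{\lambda_k}\,\Pi_k$ and $\sqrt{\mathrm{Id}-Y}=\sum_k\sqrt{1-\lambda_k}\,\Pi_k$ are $\rho$-Lipschitz. The martingale part of $\lambda_k$ is $2\sqrt{\lambda_k(1-\lambda_k)}\,\Tr(\Pi_k\,dB)$. So the maps $s_i$ are $2\sqrt{1-\lambda_k}\,\Pi_k$ and $-2\sqrt{\lambda_k}\,\Pi_k$, respectively. They are $\rho$-Lipschitz and nonzero where the corresponding $p_i$ vanishes. For the second equation we take $p_k=\lambda_k$ and obtain $s_k=2\Pi_k$. In both cases every matrix with simple spectrum is admissible, and Theorem \ref{PU} applies.
\end{proof}

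\begin{thebibliography}{ABBP02}

\bibitem[ABBP02]{ABBP} S.~R. Athreya, M.~T. Barlow, R.~F. Bass and E.~A. Perkins, \emph{Degenerate stochastic differential equations and super-Markov chains}, Probab. Theory Related Fields 123 (2002), 484--520.

\bibitem[Bru91]{Bru} M.-F. Bru, \emph{Wishart processes}, J. Theoret. Probab. 4 (1991), 725--751.

\bibitem[DeB04]{DeB} D. DeBlassie, \emph{Uniqueness for diffusions degenerating at the boundary of a smooth bounded set}, Ann. Probab. 32 (2004), 3167--3190.

\bibitem[EM14]{EM} C.~L. Epstein and R. Mazzeo, \emph{Harnack inequalities and heat-kernel estimates for degenerate diffusion operators arising in population biology}, arXiv:1406.1426.

\bibitem[EP19]{EP} C.~L. Epstein and C.~A. Pop, \emph{Transition probabilities for degenerate diffusions arising in population genetics}, Probab. Theory Related Fields 173 (2019), 537--603.

\bibitem[Eth76]{Eth} S.~N. Ethier, \emph{A class of degenerate diffusion processes occurring in population genetics}, Comm. Pure Appl. Math. 29 (1976), 483--493.

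\bibitem[FOT11]{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., De Gruyter, 2011.

\bibitem[GJ06]{GJ} C. Gouri\'eroux and J. Jasiak, \emph{Multivariate Jacobi process with application to smooth transitions}, J. Econometrics 131 (2006), 475--505.

\bibitem[GM13]{GrM} P. Graczyk and J. Ma{\l}ecki, \emph{Multidimensional Yamada--Watanabe theorem and its applications to particle systems}, J. Math. Phys. 54 (2013), 021503.

\bibitem[GM26]{GuM} P. Guasoni and E. Mayerhofer, \emph{Stochastic differential equations on the simplex}, arXiv:2611.27309.

\bibitem[GS21]{GS} M. Grothaus and M. Sauerbrey, \emph{Dirichlet form analysis of the Jacobi process}, arXiv:2111.01693.

\bibitem[Kal97]{Kal} O. Kallenberg, \emph{Foundations of Modern Probability}, Springer, 1997.

\bibitem[LP17]{LP} M. Larsson and S. Pulido, \emph{Polynomial diffusions on compact quadric sets}, Stochastic Process. Appl. 127 (2017), 901--926.

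\bibitem[Pal13]{Pal} S. Pal, \emph{Wright--Fisher diffusion with negative mutation rates}, Ann. Probab. 41 (2013), 503--526.

\bibitem[Sat76]{Sat} K. Sato, \emph{Diffusion processes and a class of Markov chains related to population genetics}, Osaka J. Math. 13 (1976), 631--659.

\bibitem[Shi77]{Shi} N. Shimakura, \emph{\'Equations diff\'erentielles provenant de la g\'en\'etique des populations}, T\^ohoku Math. J. 29 (1977), 287--318.

\bibitem[Swa02]{Swa} J.~M. Swart, \emph{Pathwise uniqueness for a SDE with non-Lipschitz coefficients}, Stochastic Process. Appl. 98 (2002), 131--149.

\bibitem[XX26]{XX} J. Xiong and W. Xu, \emph{Pathwise uniqueness for cyclically catalytic branching diffusions}, arXiv:2607.22220.

\bibitem[YW71]{YW} T. Yamada and S. Watanabe, \emph{On the uniqueness of solutions of stochastic differential equations}, J. Math. Kyoto Univ. 11 (1971), 155--167.

\end{thebibliography}
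\end{document}
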